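\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Equilibrium Team Sizes in Mean Field Competitions:\\ Existence and Uniqueness for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the two-layer mean field competition of Yu, Zhang and Zhou, in which managers choose team sizes and teams are paid by the rank of their completion times. Those authors found when an equilibrium with one common team size exists, and left open the existence of an equilibrium for heterogeneous teams. For identical teams we prove that, at every value of the parameters, there is exactly one equilibrium distribution of team sizes. This includes concave rewards, for which the Lasry--Lions condition fails, and equilibria that use infinitely many sizes. For heterogeneous teams we prove existence for an arbitrary distribution of parameters. The equilibrium completion time distribution is unique for every population if and only if the power reward is convex. We also remove the parameter restrictions from the characterization of positive equilibrium sizes under partnership.
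\end{abstract}

\section{Introduction}

We are interested in races among many large teams whose sizes are chosen strategically. In the model of Yu, Zhang and Zhou \cite{YZZ}, which builds on the Poisson competition of \cite{NZ}, each manager hires workers, the workers' efforts add up to the intensity of a breakthrough, and a team finishing with rank $r\in[0,1]$ earns $K(1+p)(1-r)^p$.

Theorem 2 of \cite{YZZ} classifies the equilibria in which all managers choose the same size. Depending on the parameters, this size is zero, or is an explicit positive number, or does not exist. In the last regime the theorem makes no prediction, and in the other two it does not rule out equilibria with unequal sizes. Unequal sizes are admitted in \cite[Section 5.2]{YZZ}, where teams may be heterogeneous. There, existence is left as an open problem, even for finitely many types.

The closest results concern Tullock contests. For integer $p$, the managers' payoff turns out to be that of a Tullock contest with $p+1$ players and an entry cost. Ewerhart \cite{E15} used analyticity to show that mixed equilibria of the two-player contest are discrete, an idea we borrow, and he proved uniqueness for that contest in \cite{E24}. Kuang and Lu \cite{KL} obtain uniqueness and multiplicity results for two players and several battlefields. Fu, Jiao and Lu \cite{FJL} prove existence of a symmetric equilibrium for identical players with an entry cost. Two-player contests are equivalent to zero-sum games, and the standard one corresponds here to the single value $p=1$. In the mean field literature, \cite{BCZ} treats heterogeneous players in a diffusion model and obtains uniqueness under a monotonicity condition.

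Our main result, Theorem \ref{thm:main}, gives existence and uniqueness of the equilibrium size distribution for identical teams with no condition on the parameters. The difficult case is $p<1$, where the monotonicity inequality of Lasry and Lions \cite{LL} fails. We count sign changes instead, in the spirit of total positivity \cite{Karlin}. Since an equilibrium may use infinitely many sizes, this requires a sign rule for infinite exponential sums and an asymptotic analysis of the smallest teams. Theorem \ref{thm:het} solves the existence problem of \cite[Section 5.2]{YZZ} and shows that $p=1$ is the exact threshold for uniqueness across heterogeneous populations.

The paper is organized as follows. Section \ref{sec:model} recalls the game within a team and reduces the game among teams to a static one. Section \ref{sec:main} treats identical teams, under managers and under partnership. Section \ref{sec:ex} gives an example, and Section \ref{sec:het} treats heterogeneous teams. The proofs are in Appendix \ref{app}.

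\medskip\noindent\textit{List of model parameters.}\\
$-$ $K>0$, $p>0$: total reward and its convexity, common to all teams;\\
$-$ $\eps\in[0,1]$: division effect within a team;\\
$-$ $\beta\in[0,1)$, $c>0$: weight of a worker's fixed salary, and her cost of effort;\\
$-$ $\theta\in(0,1)$: the manager's share of the reward;\\
$-$ $\kappa_0\ge0$, $k>0$, $\delta>0$: a team of size $z>0$ costs $\kappa_0+kz^\delta$.

\section{Collaboration Within A Team and A Change of Time}\label{sec:model}

\subsection{Probabilistic Setup}

As in \cite{YZZ}, teams form an atomless probability space $(I,\mathcal I,\mu)$. They carry essentially pairwise independent unit exponential variables $(Z^i)$ on an extension where the Exact Law of Large Numbers holds \cite{Sun}. That is, the empirical distribution over $I$ of an essentially pairwise independent family almost surely equals its averaged law. All parameters other than $K,p$ may depend measurably on $i$. We drop the index when discussing one team.

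Let $\rho(t)$ be the proportion of teams that have finished by time $t$, and let $G_z(r)=K(1+p)(1-r)^pz^{-\eps}$. A team of size $z>0$ whose workers exert effort $\bar\alpha(t)>0$ finishes at the time $\tau$ at which $\int_0^\tau z\bar\alpha(t)dt=Z^i$. A worker exerting $\alpha(t)$ receives $(1-\theta)G_z(\rho(\tau))[\beta+(1-\beta)\alpha(\tau)/\bar\alpha(\tau)]$ and pays $c\int_0^\tau\alpha^2dt$. Her expected payoff is
\[
\int_0^\infty\P(\tau>t)\Big[(1-\theta)zG_z(\rho(t))\big(\beta\bar\alpha(t)+(1-\beta)\alpha(t)\big)-c\alpha(t)^2\Big]dt .
\]
Pointwise maximization gives the equilibrium effort of \cite{YZZ},
\[
\alpha(t)=\frac{(1-\beta)(1-\theta)}{2c}\,zG_z(\rho(t)).
\]
Write $\tau^i_z$ for the resulting completion time, with $\tau^i_0=\infty$. The manager's payoff is
\[
J_i(z;\rho)=1_{\{z>0\}}\Big(K(1+p)\theta_i\,\E\big[(1-\rho(\tau^i_z))^p\big]-\kappa_{0,i}-k_iz^{\delta_i}\Big).
\]

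\begin{definition}[{\cite[Section 5.2]{YZZ}}]
An \emph{equilibrium} is a measurable profile of sizes $(z_i)_{i\in I}$ together with a function $\rho$ such that $z_i$ maximizes $J_i(\cdot;\rho)$ on $[0,\infty)$ for almost every $i$, and $\rho(t)=\int_I\P(\tau^i_{z_i}\le t)\mu(di)$ for all $t\ge0$.
\end{definition}

For identical teams, the constant equilibrium profiles are the equilibria of \cite[Theorem 2]{YZZ}.

\subsection{Reduction to a static game}

Define the \emph{rate} of team $i$ at size $z$ by
\[
x=A_iz^{2-\eps_i},\qquad A_i=\frac{K(1+p)(1-\beta_i)(1-\theta_i)}{2c_i}.
\]
Its intensity is $x(1-\rho(t))^p$. Hence it finishes when the common clock $S(t)=\int_0^t(1-\rho(u))^pdu$ reaches $Z^i/x$. (A similar clock is used for ranking processes without control in \cite{Hariya}.) Given a profile with rates $(x_i)$, let $m$ be their law and put
\[
L(s)=\int e^{-xs}m(dx),\qquad q=m(\{0\}).
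\]
The consistency condition becomes $\rho=1-L\circ S$ with $S'=L(S)^p$ and $S(0)=0$. As $L$ is continuous and positive, this has a unique solution, and $S(\infty)=\infty$. Conversely, $\rho$ determines $S$ and $L$. Thus $m$ and $\rho$ determine each other.

After division by $K(1+p)\theta_i$, the manager's payoff is $u_i(0)=0$ and
\begin{equation}\label{u}
u_i(x)=R(x)-\kappa_i-b_ix^{\gamma_i},\qquad x>0,
\end{equation}
where
\[
\kappa_i=\frac{\kappa_{0,i}}{K(1+p)\theta_i},\qquad \gamma_i=\frac{\delta_i}{2-\eps_i},\qquad b_i=\frac{k_iA_i^{-\gamma_i}}{K(1+p)\theta_i},
\]
and
\begin{equation}\label{R}
R(x)=\int_0^\infty xe^{-xs}L(s)^pds=1-\int_0^\infty e^{-xs}\nu(ds),\qquad \nu(ds)=pL^{p-1}|L'|\,ds .
\end{equation}
A profile is therefore an equilibrium if and only if $x_i$ maximizes $u_i$ for almost every $i$.

By \eqref{R}, $R$ is nondecreasing with values in $[0,1]$, is strictly concave if $q<1$, and satisfies
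\begin{equation}\label{total}
R(0+)=q^p,\qquad \int_{(0,\infty)}R\,dm=\int_0^\infty L^p|L'|\,ds=\int_q^1u^pdu .
\end{equation}
If $m$ is a point mass at $y>0$, then $R(x)=R_0(x/y)$, where $R_0(x):=x/(x+p)$. For integer $p$, $R(x)=\E[x/(x+X_1+\dots+X_p)]$ with independent $X_j\sim m$, which is the link with Tullock contests.

\section{Competition Among Identical Teams}\label{sec:main}

\subsection{Equilibrium Team Sizes by Team Managers}

With $\gamma=\delta/(2-\eps)$, define
\begin{equation}\label{Psi}
\Psi(q)=\int_0^1\big(q+(1-q)u\big)^p\Big(1-\frac{1+\log u}{\gamma}\Big)du,\qquad q\in[0,1].
\end{equation}

\begin{theorem}\label{thm:main}
Let the teams be identical, with any $\eps\in[0,1]$, $\beta\in[0,1)$, $\theta\in(0,1)$, $\kappa_0\ge0$ and $K,p,k,\delta,c>0$. An equilibrium exists, and all equilibria have the same distribution of team sizes and the same $\rho$. Moreover:
\begin{itemize}
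\item[(i)] If $K(1+p)\theta\le\kappa_0$, almost every team has size zero.
\item[(ii)] If $\big[1-\frac{\kappa_0}{K\theta}\big]\delta\ge\frac{(2-\eps)p}{1+p}$, almost every team has size
$z_m^*=\Big[\frac{K\theta p(2-\eps)}{k\delta(1+p)}\Big]^{1/\delta}$.
\item[(iii)] In all other cases the managers' value is zero and the size distribution is not a point mass. The positive sizes in its support form a finite set or a sequence decreasing to zero. If $\kappa_0>0$, the proportion $q$ of unassembled teams lies in $(0,1)$. If $\kappa_0=0$, then $q=0$ and infinitely many sizes are used.

If in addition $\delta\ge2-\eps$, the assembled teams have one size $z^*$, and $(q,z^*)$ is the unique solution of
\begin{equation}\label{explicit}
\Psi(q)=\frac{\kappa_0}{K(1+p)\theta},\qquad k(z^*)^\delta=K\theta\,\frac{1-q^{1+p}}{1-q}-\kappa_0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The three regimes are those of \cite[Theorem 2]{YZZ}, and the formula for $z_m^*$ is from there. In (ii), the new assertion is uniqueness among all profiles. In (iii), the nonexistence found in \cite{YZZ} comes entirely from requiring a common size. No manager needs to randomize: identical managers are indifferent among several sizes and split among them in uniquely determined proportions.
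\end{remark}

\subsection{Equilibrium Team Size with Partnership}

In a partnership there is no manager, and the workers share the size cost. When all other teams have size $z^*>0$, a worker's value in a team of size $z>0$ is, by \cite[Section 3.3]{YZZ},
\[
J^p(z;z^*)=\frac{K(1+p)(1+\beta)}{2}\,z^{-\eps}R_0\big((z/z^*)^{2-\eps}\big)-\frac{\kappa_0+kz^\delta}{z},
\]
and $J^p(0;z^*)=0$. As in that section, $z^*$ is called an equilibrium size if it maximizes $J^p(\cdot;z^*)$.

\begin{proposition}\label{prop:partner}
For all parameter values, $z^*>0$ is an equilibrium size with partnership if and only if $J^p(z^*;z^*)\ge0$ and
\begin{equation}\label{focp}
K(1+\beta)\Big[1-\eps-\frac{2-\eps}{2(1+p)}\Big](z^*)^{1-\eps}+k(1-\delta)(z^*)^\delta+\kappa_0=0 .
\end{equation}
\end{proposition}

\begin{remark}
Equation \eqref{focp} is the first order condition derived in \cite{YZZ}. Theorem 4 there establishes sufficiency for $\eps=0$, $\delta\ge3$, $p\ge1/3$, and for $\eps=1$, $\delta\ge2$, $2(1+\delta)>(1+p)^2$.
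\end{remark}

\section{Numerical Example}\label{sec:ex}

Take $K=20/3$, $p=2$, $\delta=4$, $k=1$, $\kappa_0=2$ and $\eps=0$, as in \cite[Example 1]{YZZ}. No common equilibrium size exists for $\theta\in(0.1,0.45)$. Here $\Psi(q)=(17q^2+11q+8)/36$, so on this interval \eqref{explicit} reads
\[
17q^2+11q+8=\frac{18}{5\theta},\qquad (z^*)^4=\frac{20\theta}{3}(1+q+q^2)-2 .
\]
At $\theta=0.2$, about $49.1\%$ of the managers assemble a team, each of size $z^*\approx0.773$. The pair $(q,z^*)$ tends to $(1,0)$ as $\theta\downarrow0.1$ and to $(0,1)$ as $\theta\uparrow0.45$. It thus joins the two branches computed in \cite{YZZ} continuously.

\section{Heterogeneous Teams}\label{sec:het}

\begin{theorem}\label{thm:het}
Let the parameters other than $K,p$ be arbitrary measurable functions of the team.
\begin{itemize}
\item[(i)] An equilibrium exists.
\item[(ii)] Suppose that $p\ge1$, or that $\kappa_{0,i}=0$ and $\delta_i\ge2-\eps_i$ for almost every $i$. Then all equilibria have the same $\rho$, and hence give each manager the same value.
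\item[(iii)] Fix common parameters other than $c$, with $p<1$, $\kappa_0=0$ and $\frac{(2-\eps)p}{1+p}<\delta<2-\eps$. There is a population of two types, differing only in $c$, that has two equilibria with different $\rho$.
\end{itemize}
In particular, $\rho$ is unique for every population if and only if $p\ge1$.
\end{theorem}

\begin{remark}
In (iii), a small proportion $\zeta$ of the teams is weak. In one equilibrium the weak teams challenge the strong ones. In the other they stay very small and compete among themselves for the bottom ranks. This yields a rent of order $\zeta^p$, which for $p<1$ outweighs their effect on the rest of the race.
\end{remark}

\begin{remark}
We do not classify all heterogeneous populations with $p<1$. In particular, we leave undecided whether uniqueness holds for heterogeneous teams with $\delta\ge2-\eps$ and positive fixed costs, or with $\delta\le(2-\eps)p/(1+p)$.
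\end{remark}

\appendix
\section{Proofs}\label{app}

We write $\widehat F(x)=\int_0^\infty e^{-xs}F(s)ds$. The letter $C$ denotes a constant that may change between lines, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{Two sign rules}

We use Descartes' rule for exponential sums \cite[Part V, Problem 77]{PS}: the number of real zeros of a nonzero finite sum $\sum_jd_je^{-x_js}$, counted with multiplicity, is at most the number of sign changes of the $d_j$ ordered by exponent.

\begin{lemma}\label{lem:finite}
Let $E(s)=\sum_{j=1}^n\tau_j(e^{-x_js}-1)\not\equiv0$, with distinct $x_j>0$. Let $H$ be continuous, of at most polynomial growth, and of the same sign as $E$ at each point of $(0,\infty)$. Then $\tau_j\widehat H(x_j)<0$ for some $j$.
\end{lemma}

\begin{proof}
We may assume that all $\tau_j\ne0$, that $x_1>\dots>x_n$, and that $E>0$ just to the right of $0$. Let $s_1<\dots<s_d$, $d\ge0$, be the points of $(0,\infty)$ at which $E$ changes sign. Since $E(0)=0$, the mean value theorem shows that $-E'=\sum\tau_jx_je^{-x_js}$ takes the signs $-,+,-,\dots$ at $d+1$ increasing points. Near $-\infty$ it has the sign of $\tau_1$. So $(\tau_j)$ has at least $d$ sign changes, and at least $d+1$ if $\tau_1>0$. In either case there are $j_0<\dots<j_d$ with $(-1)^l\tau_{j_l}<0$.

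Choose $T(s)=\sum_{l=0}^dt_le^{-x_{j_l}s}\not\equiv0$ vanishing at $s_1,\dots,s_d$. By Descartes' rule these zeros are simple, there are no others, and the $t_l$ alternate strictly in sign. Normalize $t_0<0$. Then $t_l\tau_{j_l}>0$ for all $l$, and $T<0$ to the left of $s_1$ (everywhere if $d=0$). Hence $TH<0$ almost everywhere on $(0,\infty)$, and $\sum_lt_l\widehat H(x_{j_l})=\int_0^\infty TH\,ds<0$.
\end{proof}

Truncating an infinite sum need not preserve sign conditions on its transform. The next proof restores them by a small correction placed away from the zeros of the sum.

\begin{lemma}\label{lem:infinite}
Let $0\le r<1$ and let $w\in C^2([0,\infty))$ satisfy
\begin{equation}\label{w}
w\asymp(1+s)^r,\qquad sw'/w\to r,\qquad s^2w''/w\to r(r-1)\quad(s\to\infty).
\end{equation}
Let $D(s)=\sum_j\sigma_j(e^{-x_js}-1)$, where the $x_j\in(0,1]$ are distinct, $\sum x_j<\infty$ and $\sum|\sigma_j|<\infty$. If $\sigma_j\widehat{wD}(x_j)\ge0$ for all $j$, then $D\equiv0$.
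\end{lemma}

\begin{proof}
Suppose $D\not\equiv0$ and discard the terms with $\sigma_j=0$. By Lemma \ref{lem:finite}, infinitely many remain. Put $F_j=e^{-x_js}-1$. Let $X$ be the closed span of the $F_j$ in the Hilbert space of locally absolutely continuous $E$ with $E(0)=0$ and $\|E\|^2:=\int_0^\infty w(E')^2ds<\infty$. Norm convergence implies locally uniform convergence. Since $\|F_j\|^2\le Cx_j^{1-r}\le C$, the series for $D$ converges in $X$.

\emph{Step 1: $E\mapsto E''$ is bounded and injective from $X$ to $L^2(0,\infty)$.} This is an $L^2$ Markov inequality of the kind proved in \cite{BEZ}, and we include a proof. Let $A$ be differentiation on the span of $e^{-x_1s},\dots,e^{-x_ns}$ in $L^2$. Since $\langle(A+A^*)f,g\rangle=-f(0)g(0)$, the operator $A+A^*$ has rank one. Therefore
\[
2\operatorname{tr}A^*A+2\operatorname{tr}A^2=\operatorname{tr}(A+A^*)^2=(2\operatorname{tr}A)^2 .
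\]
The eigenvalues of $A$ are the $-x_j$, so $\|A\|\le\sqrt2\sum_jx_j$ for every $n$. Apply this to $E'$ and use $\inf w>0$ to get boundedness. If $E''=0$, then $E'$ is a constant in $L^2$, so $E=0$.

\emph{Step 2: a coercive form.} As $r<1$, Hardy's inequality gives
\[
\int_0^\infty \frac{wE^2}{(1+s)^2}\,ds\le C_0\|E\|^2 .
\]
So $Q(E,F):=\int_0^\infty(wE)'F'\,ds$ is a bounded bilinear form on $X$. Integration by parts gives
\begin{equation}\label{Q}
Q(E,F_j)=-x_j^2\,\widehat{wE}(x_j),\qquad Q(E,E)=\|E\|^2-\frac12\int_0^\infty w''E^2ds .
\end{equation}
In the second identity, the boundary term $w'E^2$ tends to zero along a sequence because $w'E^2/(1+s)$ is integrable. Since $r(r-1)\le0$, we have $w''\le C_0^{-1}w/(1+s)^2$ beyond some $s_0$. Hence
\begin{equation}\label{garding}
Q(E,E)\ge\frac12\|E\|^2-C\int_0^{s_0}E^2ds .
\end{equation}

The function $D$ is analytic, so $O=\{s>0:D(s)\ne0\}$ has countable complement in $(0,\infty)$. Choose a sequence $\psi_l\in C_c^\infty(O)$ dense in $L^2(0,\infty)$, and put
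\[
\Lambda_l(E)=\int_0^\infty\psi_lE''ds,\qquad Q_N(E,F)=Q(E,F)+N\sum_{l\le N}\Lambda_l(E)\Lambda_l(F).
\]
We claim that, for some $N$, $Q_N(E,E)\ge\frac14\|E\|^2$ on $X$. Otherwise there are unit vectors $E^{N}$ with $Q_N(E^N,E^N)<\frac14$. Then $\Lambda_l(E^N)\to0$ for each $l$. By Step 1 every weak limit point of $(E^N)$ is zero. So $E^N\to0$ pointwise and boundedly on $[0,s_0]$, which contradicts \eqref{garding}. Fix such an $N$.

\emph{Step 3: finite approximation.} Put $\lambda_j=x_j^2\widehat{wD}(x_j)/\sigma_j\ge0$. As $D$ is bounded, $\sum\lambda_j\sigma_j^2\le C\sum|\sigma_j|x_j^{1-r}<\infty$. On $X\oplus\ell^2$, the sum of $Q_N$ and the $\ell^2$ inner product is bounded and coercive. The vector $(D,(\sqrt{\lambda_j}\sigma_j)_j)$ lies in the closure of the union of the increasing subspaces
\[
\Big\{\Big(\sum_j\tau_jF_j,\ (\sqrt{\lambda_j}\tau_j)_j\Big):\ \tau_j=0\text{ for }j>n\Big\}.
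\]
For a bounded coercive form, the Galerkin projection onto a finite-dimensional subspace exists, and its error is at most a constant times the distance to that subspace (C\'ea's lemma). We thus obtain $E_n=\sum_{j\le n}\tau^n_jF_j\to D$ in $X$ with
\[
Q_N(E_n-D,F_j)+\lambda_j(\tau_j^n-\sigma_j)=0,\qquad j\le n .
\]
By \eqref{Q} and $\Lambda_l(F_j)=x_j^2\widehat{\psi_l}(x_j)$, this says that
\[
x_j^2\,\widehat{H_n}(x_j)=\lambda_j\tau_j^n,\qquad\text{where}\quad H_n=wE_n-N\sum_{l\le N}\Lambda_l(E_n-D)\psi_l .
\]
In particular $\tau^n_j\widehat{H_n}(x_j)\ge0$ for all $j\le n$.

The supports of $\psi_1,\dots,\psi_N$ form a compact subset of $O$. On this set $E_n\to D$ and $H_n\to wD$ uniformly, and off it $H_n=wE_n$. So for large $n$, $E_n\not\equiv0$ and $H_n$ has the same sign as $E_n$ everywhere. This contradicts Lemma \ref{lem:finite}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

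Existence, and uniqueness for $p\ge1$, are special cases of Theorem \ref{thm:het}(i)--(ii), proved independently in Section \ref{app:het}. If $\kappa\ge1$, every positive rate has negative payoff, which gives (i). Assume $\kappa<1$. Multiplying all rates by a constant leaves rewards unchanged, so we take $b=1$. Consider any equilibrium, with value $V=\max u\ge0$. Its rates lie in $[0,1]$. Also $q<1$, since otherwise $R\equiv1$ and small positive rates are profitable.

\medskip\noindent\textbf{Part 1: the shape of an equilibrium.}
By \eqref{R}, the function $(1+x)^{-\gamma}(R(x)-\kappa-V-x^\gamma)$ is bounded and analytic on $\operatorname{Re}x>0$, and tends to $-1$ as $x\to+\infty$. Its zeros therefore satisfy the Blaschke condition $\sum\operatorname{Re}x/(1+|x|^2)<\infty$. Every positive optimal rate is such a zero. So $m$ is discrete, and its positive atoms $x_j$ satisfy
\begin{equation}\label{atoms}
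\sum_jx_j<\infty,\qquad x_jR'(x_j)=\gamma x_j^\gamma,\qquad V+\kappa=R(x_j)-x_jR'(x_j)/\gamma .
\end{equation}

We first show that
\begin{equation}\label{lower}
V+\kappa\ge\Psi(q),\quad\text{with equality if and only if $m$ has exactly one positive atom.}
\end{equation}
The function $v=(L-q)/(1-q)$ is log-convex and $v(0)=1$, so $s|v'|\le v\log(1/v)$. This is an equality if there is one positive atom, and is strict for $s>0$ otherwise. Thus
\begin{align*}
\int_{(0,\infty)}xR'\,dm=\int_0^\infty s|L'|\,d\nu
&\le(1-q)\int_0^1v\log(1/v)\,d\big[(q+(1-q)v)^p\big]\\
&=(1-q)\int_0^1(1+\log v)(q+(1-q)v)^pdv .
\end{align*}
Integrating the last identity of \eqref{atoms} against $m$ on $(0,\infty)$ and using \eqref{total} gives \eqref{lower}.

Direct integration gives
\[
\Psi(0)=\frac1{1+p}\Big(1-\frac{p}{\gamma(1+p)}\Big),\qquad\Psi(1)=1 .
\]
So the condition in (ii) is $\kappa\le\Psi(0)$. The second factor in \eqref{Psi} is positive on $(0,u_0)$ and negative on $(u_0,1)$, where $u_0=\min(1,e^{\gamma-1})$. For $q'>q$, the ratio $\varrho(u)$ of the first factor at $q'$ to that at $q$ decreases strictly to $\varrho(1)=1$. Hence $\Psi(q')>\varrho(u_0)\Psi(q)$. It follows that $\Psi$ is strictly increasing whenever $\Psi(0)\ge0$.

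Next, let $x>0$ and $M=m([0,x))$. If $M=0$ or $p\le1$, then
\begin{equation}\label{elastic}
xR'(x)-\frac p{1+p}R(x)=\int_0^\infty\Big(\frac1{1+p}-t\Big)e^{-t}L(t/x)^pdt\ \ge\ -M^p .
\end{equation}
To see this, let $L_1$ be the Laplace transform of $m$ restricted to $[x,\infty)$. The function $e^{pt}L_1(t/x)^p$ is nonincreasing, and $\int_0^\infty(\frac1{1+p}-t)e^{-(1+p)t}dt=0$. So the integral with $L_1$ in place of $L$ is nonnegative. Now use $0\le L^p-L_1^p\le M^p$.

We deduce that
\begin{equation}\label{pure}
q=0\ \text{ and }\ V+\kappa>0\quad\Longrightarrow\quad m\text{ is a point mass and }V+\kappa=\Psi(0).
\end{equation}
Indeed, $R(0+)=0<V+\kappa$, so there is a smallest atom $x_0>0$. Since $L\le e^{-x_0s}$, we have $R(x_0)\le1/(1+p)$. By \eqref{atoms} and \eqref{elastic},
\[
0<V+\kappa\le\Big(1-\frac p{\gamma(1+p)}\Big)R(x_0)\le\Psi(0),
\]
and \eqref{lower} gives the claim.

\emph{Case (ii): $\kappa\le\Psi(0)$.} If $q>0$, then $V=0$ and $\kappa\ge\Psi(q)>\Psi(0)$, a contradiction. So $q=0$. If $V+\kappa>0$, then \eqref{pure} applies. If $V+\kappa=0$, equality holds in \eqref{lower}. In both cases $m$ is a point mass at some $x>0$. The first order condition $\gamma x^\gamma=p/(1+p)^2$ is the formula for $z_m^*$.

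\emph{Case (iii): $\Psi(0)<\kappa<1$.} The conclusion of \eqref{pure} is now impossible. Since $V>0$ would force $q=0$, we get $V=0$. Likewise $q>0$ if $\kappa>0$. If $\kappa=0$, then $q^p=R(0+)\le V=0$, and $\gamma<p/(1+p)$. Every atom satisfies $xR'=\gamma R$, so by \eqref{elastic} there is no smallest atom. Finally, if $\gamma\ge1$, then $u$ is strictly concave on $(0,\infty)$ and there is one positive atom. Then \eqref{lower} gives $\Psi(q)=\kappa$, which has one solution as $\Psi(0)>0$. The second equation in \eqref{explicit} is $V=0$ combined with \eqref{total}.

\medskip\noindent\textbf{Part 2: the smallest teams.}
It remains to prove uniqueness in case (iii) for $p<1$.

\begin{lemma}\label{lem:tail}
In case (iii) with $p<1$, let $a=0$ if $\kappa>0$ and $a=\gamma/p$ if $\kappa=0$. Then $a<1$, and every equilibrium satisfies
\[
L\asymp(1+s)^{-a},\qquad sL'/L\to-a,\qquad s^2L''/L\to a(a+1)\quad(s\to\infty).
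\]
\end{lemma}

\begin{proof}
If $\kappa>0$, then $L\ge q>0$, and $sL'$ and $s^2L''$ tend to zero by dominated convergence. Let $\kappa=0$. Then $\gamma<p/(1+p)$, so $\vartheta:=1-\gamma-a\in(0,1)$. Also $R(x)\le x^\gamma$, with equality at the atoms.

\emph{Step 1: two-sided bounds.} From $s^{-\gamma}\ge R(1/s)\ge(1-e^{-1})L(s)^p$ we get $L(s)\le Cs^{-a}$ and $m([0,x])\le eL(1/x)\le Cx^a$. At an atom $x$, \eqref{elastic} gives
\[
m([0,x))^p\ge\Big(\frac p{1+p}-\gamma\Big)x^\gamma .
\]
This extends to every $x>0$ below the largest atom, by passing to the smallest atom that is at least $x$. Since $L(s)\ge e^{-1}m([0,1/s))$, we obtain $L\asymp(1+s)^{-a}$.

Put $\ell(t)=e^{at}L(e^t)$. It is bounded on $\R$ and bounded away from zero on $[0,\infty)$. As $s^j|L^{(j)}(s)|\le C_jL(s/2)\le C_j'L(s)$, each ratio $\ell^{(j)}/\ell$ is bounded. It suffices to show that $\ell'$ and $\ell''$ tend to zero at $+\infty$.

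\emph{Step 2: summing the first order conditions.} Let $g_e(t)=\exp(et-\exp t)$ for an exponent $e>0$. Let $n$ be the image of $x^{-a}m(dx)$ under $y=-\log x$. It is carried by $[0,\infty)$, and by Step 1 unit intervals have uniformly bounded mass. We have
\[
\ell=g_a*n,\qquad x^{-\gamma}R(x)=\int_\R g_{1-\gamma}(t)\,\ell(t+y)^pdt .
\]
The last expression is maximal at each atom. Hence $\int_\R g_{1-\gamma}(t-y)(\ell^p)'(t)dt=0$ for $n$-almost every $y$. Integrate this over $y\in[0,T]$ against $n$, and set $f=g_{1-\gamma}*n$. The function $(\ell^p)'$ is bounded and $g_{1-\gamma}$ decays exponentially at both ends. So the pairs $(t,y)$ with exactly one coordinate in $[0,T]$ contribute $O(1)$, and $\int_0^Tf(\ell^p)'dt=O(1)$ uniformly in $T$. As $f$ is bounded, integration by parts gives
\begin{equation}\label{flux}
\sup_{T>0}\Big|\int_0^T\ell^pf'\,dt\Big|<\infty .
\end{equation}

\emph{Step 3: convexity.} We write $f$ as a fractional derivative of $\ell$. In the identity $z^\vartheta=C_\vartheta\int_0^\infty(1-e^{-zv})v^{-1-\vartheta}dv$, put $z=e^t$ and $v=e^u-1$, multiply by $g_a(t)$, and convolve with $n$. This gives
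\[
f(t)=\int_0^\infty\big[e^{au}\ell(t)-\ell(t+u)\big]\pi(u)du,\qquad\pi(u)=C_\vartheta\,\frac{e^{-(1-\gamma)u}}{(1-e^{-u})^{1+\vartheta}} .
\]
Here $\pi'<0$, and both $C_1=\int_0^\infty(e^{au}-1)\pi\,du$ and $\int_0^\infty u^2|\pi'|du$ are finite. Write $\Delta_u\ell(t)=\ell(t+u)-\ell(t)-u\ell'(t)$. Differentiating in $t$ and integrating by parts in $u$ yields
\begin{equation}\label{frac}
f'(t)=C_1\ell'(t)-\int_0^\infty\Delta_u\ell(t)\,|\pi'(u)|du .
\end{equation}
Let $P=\ell^{1+p}/(1+p)$. The function $v^{1+p}$ is uniformly convex on the bounded range of $\ell$, so for some $\eta>0$,
\[
\Delta_uP(t)-\ell(t)^p\Delta_u\ell(t)\ge\eta\,\big(\ell(t+u)-\ell(t)\big)^2 .
\]
Moreover,
\[
\Big|\int_0^T\Delta_uP\,dt\Big|=\Big|\int_0^u\big[P(T+v)-P(T)-P(v)+P(0)\big]dv\Big|\le\|P'\|_\infty u^2 .
\]
Multiply \eqref{frac} by $\ell^p$, integrate over $[0,T]$, and use \eqref{flux}. We obtain
\[
\int_0^\infty|\pi'(u)|\int_0^\infty\big(\ell(t+u)-\ell(t)\big)^2dt\,du<\infty .
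\]
For almost every $u$, the Lipschitz function $\ell(\cdot+u)-\ell$ is thus square integrable on $(0,\infty)$, and so tends to zero. Since $|\ell'(t)|\le|\ell(t+u)-\ell(t)|/u+Cu$, we get $\ell'\to0$. As $\ell'''$ is bounded, also $\ell''\to0$.
\end{proof}

\noindent\textbf{Part 3: uniqueness.}
Let $m,\tilde m$ be two equilibrium laws in case (iii), with $p<1$. List the positive atoms of both as $(x_j)$ and put $\sigma_j=(m-\tilde m)(\{x_j\})$. Then $\sum x_j<\infty$ by \eqref{atoms}, and
\[
D:=L-\tilde L=\sum_j\sigma_j(e^{-x_js}-1),\qquad L^p-\tilde L^p=wD,\qquad w=p\int_0^1\big(tL+(1-t)\tilde L\big)^{p-1}dt .
\]
The conclusions of Lemma \ref{lem:tail} hold for $tL+(1-t)\tilde L$ uniformly in $t$, because its two ratios are weighted averages of those of $L$ and $\tilde L$. Hence $w$ satisfies \eqref{w} with $r=(1-p)a\in[0,1)$.

Both equilibria have value zero. If $\sigma_j>0$, then $x_j$ is an atom of $m$, so $R(x_j)=\kappa+x_j^\gamma\ge\tilde R(x_j)$. If $\sigma_j<0$, the reverse inequality holds. Since $R(x)-\tilde R(x)=x\,\widehat{wD}(x)$, Lemma \ref{lem:infinite} gives $D\equiv0$. Thus $m=\tilde m$. \qed

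\subsection{Proof of Proposition \ref{prop:partner}}

\begin{lemma}\label{lem:tangent}
Let $P$ be a finite sum of real powers of $x$ with nonnegative coefficients. If $P$ and $R_0$ have the same value and derivative at $x_0>0$, then $R_0<P$ elsewhere on $(0,\infty)$, and $R_0''(x_0)<P''(x_0)$.
\end{lemma}

\begin{proof}
As functions of $\log x$, $\log P$ is convex and $\log R_0$ has a negative second derivative.
\end{proof}

The two conditions of the proposition are necessary, since \eqref{focp} says that the derivative of $J^p(\cdot;z^*)$ vanishes at $z^*$. Conversely, suppose they hold, and put $V=J^p(z^*;z^*)\ge0$ and $x=(z/z^*)^{2-\eps}$. The function
\[
z^\eps\big(J^p(z;z^*)-V\big)=\frac{K(1+p)(1+\beta)}2R_0(x)-\big(Vz^\eps+\kappa_0z^{\eps-1}+kz^{\delta+\eps-1}\big)
\]
vanishes with its derivative at $x=1$. By Lemma \ref{lem:tangent} it is nonpositive. \qed

\subsection{Proof of Theorem \ref{thm:het}}\label{app:het}

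\noindent\textbf{Part (i).}
Call $\xi_i=(\kappa_i,b_i,\gamma_i)$ the type of team $i$, and first restrict rates to $\{j2^{-n}:0\le j\le4^n\}$. By Schmeidler's theorem \cite{Sch}, a game on the unit interval with finitely many actions has a pure equilibrium if payoffs are measurable in the player and continuous in the action distribution. Realize the law of the types on that interval, and let $\Gamma_n$ be the joint law of type and rate in such an equilibrium.

Optimal rates satisfy $bx^\gamma\le1$, so $(\Gamma_n)$ is tight. Along a subsequence, $\Gamma_n\to\Gamma$ weakly and $q_n\to q'\le q$, where $m,q,R$ refer to the rate marginal of $\Gamma$. By \eqref{R} and monotonicity, $R_n\to R$ locally uniformly on $(0,\infty)$.

Payoffs may jump at $x=0$, so we need to show that $q'=q$. Fix a dyadic $y>0$ and a number $\eta>0$ that is not an atom of $m$. For large $n$, an assembled team's rate $x$ satisfies $R_n(x)\ge R_n(y)-\min(1,by^\gamma)$. Integrating over $0<x\le\eta$ and using \eqref{total} gives
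\[
\int_{q_n}^1u^pdu-\int_{(\eta,\infty)}R_n\,dm_n\ge\big(m_n([0,\eta])-q_n\big)R_n(y)-\int_I\min(1,b_iy^{\gamma_i})\mu(di).
\]
Let $n\to\infty$, then $\eta\to0$, then $y\to0$. We get $\int_{q'}^qu^pdu\ge(q-q')q^p$, which forces $q'=q$.

Any limit point of the restrictions of $\Gamma_n$ to $\{x=0\}$ is carried by that set, is dominated by $\Gamma$, and has mass $q$. It is therefore the restriction of $\Gamma$. Consequently, $\Gamma$-almost every $(\xi,x)$ is a limit of pairs $(\xi_n,x_n)$ with $x_n$ optimal for $\xi_n$ in the $n$th game, and with $x_n=0$ if $x=0$. Passing to the limit, $x$ is at least as good for $\xi$ as every dyadic rate, including zero. By continuity on $(0,\infty)$, it is optimal.

It remains to realize $\Gamma$ on $I$. By the Exact Law of Large Numbers applied to $(\xi_i,Z^i)$, there is an outcome $\omega_0$ for which $U_i=\exp(-Z^i(\omega_0))$ is uniform and independent of $\xi_i$ under $\mu$. Fix $\omega_0$, and let $x_i$ be the $U_i$-quantile of the conditional law $\Gamma(\cdot\,|\,\xi_i)$. This deterministic profile has joint law $\Gamma$ with the types, so it is an equilibrium.

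\medskip\noindent\textbf{Part (ii).}
For two equilibria $(x_i)$ and $(\tilde x_i)$, we add the optimality inequalities as in \cite{LL}. With $D=L-\tilde L$ and $H=L^p-\tilde L^p$, the costs cancel and
\[
0\le\mathcal G:=\int_I\big[u_i(x_i)-u_i(\tilde x_i)+\tilde u_i(\tilde x_i)-\tilde u_i(x_i)\big]\mu(di)=-\int_0^\infty HD'\,ds .
\]
Put $B(u,v)=v^p-u^p-pu^{p-1}(v-u)$. Then $H'D-HD'=B(L,\tilde L)L'+B(\tilde L,L)\tilde L'$. Both $H$ and $D$ have bounded variation, so integration by parts gives
\begin{equation}\label{LL}
2\mathcal G=-\mathcal B-(q-\tilde q)(q^p-\tilde q^p),\qquad\mathcal B:=\int_0^\infty\big[B(L,\tilde L)|L'|+B(\tilde L,L)|\tilde L'|\big]ds ,
\end{equation}
with $\mathcal B$ finite. If $p\ne1$ and $L\ne\tilde L$, then $\mathcal B$ is nonzero with the sign of $p-1$. This settles $p>1$.

If $p=1$, then \eqref{LL} gives $\mathcal G=0$. So for almost every $i$, both $x_i$ and $\tilde x_i$ maximize both $u_i$ and $\tilde u_i$. The first order conditions give $R'=\tilde R'$ almost everywhere on $(0,\infty)$ for $m+\tilde m$. Hence
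\[
0=\int_{(0,\infty)}x(R'-\tilde R')\,d(m-\tilde m)=\int_0^\infty s\,(D')^2ds ,
\]
where Fubini's theorem applies because $\int_0^\infty xys\,e^{-(x+y)s}ds\le1/4$. Thus $D=0$.

Finally, let $p<1$, $\kappa_i=0$ and $\gamma_i\ge1$. By \eqref{total} we have $q=\tilde q=0$, since otherwise small positive rates would beat zero. Let $h(u,v)=v-u-u\log(v/u)$, which is nonnegative and jointly convex. Convexity of the cost and the first order condition give
\[
u_i(x_i)-u_i(\tilde x_i)\ge R(x_i)-R(\tilde x_i)+R'(x_i)(\tilde x_i-x_i)=\int h(e^{-x_is},e^{-\tilde x_is})\,\nu(ds).
\]
By Jensen's inequality, the integral of the right side over $I$ is at least $\int h(L,\tilde L)\,d\nu$. From $t^p\ge1+p\log t$ we get $pu^{p-1}h(u,v)\ge-B(u,v)$. Adding the same estimate with the equilibria exchanged yields $\mathcal G\ge-\mathcal B$. But $\mathcal G=-\mathcal B/2$ and $\mathcal B\le0$. So $\mathcal B=0$ and $L=\tilde L$.

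\medskip\noindent\textbf{Part (iii).}
Here $\kappa=0$ and $p/(1+p)<\gamma<1$. Since $b_i$ is proportional to $c_i^\gamma$, we may prescribe it freely. Put
\[
b_1=\frac p{\gamma(1+p)^2},\qquad v_0=\frac1{1+p}-b_1>0,\qquad\hat x=\frac{p(1-\gamma)}\gamma,\qquad b_0=\hat x^{-\gamma}R_0(\hat x).
\]
By Lemma \ref{lem:tangent}, on $(0,\infty)$ the function $R_0-b_1x^\gamma$ has its maximum $v_0$ at $1$, and $R_0-b_0x^\gamma$ has its maximum $0$ at $\hat x$. Both maximizers are unique and have negative second derivative.

Let $\bar x=(2/b_0)^{1/\gamma}$ and fix $\eta>0$ with $\eta\bar x^\gamma<v_0/2$. Strong teams have mass $1-\zeta$ and coefficient $b_1$. Weak teams have mass $\zeta$ and coefficient $b_2=b_0-\eta\zeta^p$. We let $\zeta\to0$, so weak teams have negative payoff above $\bar x$.

Suppose that strong teams use $x_1\in[\frac12,2]$ and weak teams use $x_2>0$. Then $|L-e^{-x_1s}|\le\zeta$, and as $p<1$,
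\[
|L^p-e^{-px_1s}|\le\min(\zeta^p,\zeta e^{2s}).
\]
Thus $|R-R_0(\cdot/x_1)|\le\zeta^p$ everywhere. By dominated convergence, this difference is $o(\zeta^p)$ in $C^2_{\rm loc}(0,\infty)$, uniformly in $x_1,x_2$. The strong teams' first order condition therefore reads
\begin{equation}\label{strong}
\gamma b_1(1-x_1^\gamma)+o(\zeta^p)=0 .
\end{equation}
Any solution has $x_1=1+o(\zeta^p)$, and then $R=R_0+o(\zeta^p)$ in $C^2_{\rm loc}$. For small $\zeta$ such an $x_1$ is a global best response, because the limiting payoff has a unique, nondegenerate, positive maximum.

\emph{First equilibrium.} The weak teams' first order condition is $R_0'(x_2/x_1)/x_1-\gamma b_0x_2^{\gamma-1}+o(1)=0$. The left sides of \eqref{strong} and of this equation are continuous, and change sign across the respective pairs of faces of suitable arbitrarily small rectangles around $(1,\hat x)$. By the Poincar\'e--Miranda theorem there are joint solutions $(x_1,x_2)\to(1,\hat x)$.

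Since $L\le e^{-s\min(x_1,x_2)}$, we have $R(x)\le Cx$. As $\gamma<1$, the weak payoff is negative on a fixed interval $(0,x_0]$. On $[x_0,\bar x]$ it converges in $C^2$ to $R_0-b_0x^\gamma$, so $x_2$ is its maximizer there. Its value at $\hat x$ is $\eta\hat x^\gamma\zeta^p+o(\zeta^p)>0$. Hence $(x_1,x_2)$ is an equilibrium.

\emph{Second equilibrium.} Put $\lambda=\zeta^{p/\gamma}=o(\zeta^p)$ and $x_2=\lambda y_2$. Subadditivity of $u^p$ gives
\begin{equation}\label{sub}
0\le L^p-\zeta^pe^{-px_2s}\le e^{-px_1s}.
\end{equation}
Hence $R(\lambda y)=\zeta^pR_0(y/y_2)+O(\lambda)$ in $C^2_{\rm loc}$ as a function of $y$. The weak payoff at $x=\lambda y$, divided by $\zeta^p$, is then $R_0(y/y_2)-b_0y^\gamma+o(1)$. Its first order condition at $y_2$ reads $\gamma(b_1-b_0y_2^\gamma)+o(1)=0$. As before, there are joint solutions of this equation and \eqref{strong} with $y_2\to y_*=(b_1/b_0)^{1/\gamma}$.

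The rescaled payoff converges to $R_0(y/y_*)-b_1(y/y_*)^\gamma$. So for small $\zeta$, $y_2$ maximizes it on any fixed compact interval of $(0,\infty)$ around $y_*$, with value tending to $v_0$. To exclude other deviations, fix $x_0>0$ so small that $R_0(x/x_1)\le2x/p\le b_2x^\gamma/2$ on $(0,x_0]$. For $\lambda y\le x_0$, \eqref{sub} bounds the rescaled payoff by $R_0(y/y_2)-b_2y^\gamma/2$, which is below $v_0/2$ outside a fixed compact interval of $y$. On $[x_0,\bar x]$ the payoff is at most $\eta\bar x^\gamma\zeta^p+o(\zeta^p)<\zeta^pv_0/2$. Hence $(x_1,\lambda y_2)$ is an equilibrium as well.

The weak teams' rate tends to $\hat x$ in the first equilibrium and to $0$ in the second. For small $\zeta$ the two laws $m$ differ, and so do the two functions $\rho$. \qed

\end{document}
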